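# On the classification of cyclotomic Littlewood polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borwein and Choi conjectured a list of all polynomials $P$ with coefficients $\pm1$ whose zeros lie on the unit circle. For every even length we show that $P(x)P(-x)=(1-x^2)Q(x^2)^2$, where $Q$ has odd coefficients and neighbouring coefficients differ by at most $2$. We prove that $P$ is in the list as soon as $Q$ is. We also prove the conjecture, for any length, if the indices at which the power sums of the zeros differ from $-1$ have at most two $2$-adic valuations. The full conjecture is not settled. It is reduced to the statement that $Q$ always has coefficients $\pm1$.

**Contents**

1. Introduction
2. Exponents and sign changes
3. Flatness of two associated products
4. Sign changes at distance two
5. The case of two layers and the reduction of the general case

## 1. Introduction

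A *Littlewood polynomial* of length $N$ is a polynomial $P=\sum_{n=0}^{N-1}a_nx^n$ with all $a_n\in\{\pm1\}$. We normalize $a_0=1$ and call $P$ *cyclotomic* if all its zeros have modulus $1$. Borwein and Choi [BC] conjectured that every such $P$ satisfies

**(BC)** $\quad P=\Phi_{p_1}(\pm x)\,\Phi_{p_2}(\pm x^{p_1})\cdots\Phi_{p_r}(\pm x^{p_1\cdots p_{r-1}})$ with prime numbers $p_i$ and $N=p_1\cdots p_r$.

Here $\Phi_p=1+x+\dots+x^{p-1}$. They proved this for odd $N$. Further cases are treated in [Th], [AC] and [HC].

Section 2 encodes $P$ by finitely many integers $c_k$. Their parities determine all coefficients of $P$. Condition (BC) says that the $k$ with $c_k\neq0$ form a chain under divisibility.

Section 3 bounds the coefficients of two products associated to $P$. In both cases a sum of squares is bounded from below by integrality and from above by the same number. There is no restriction on $N$.

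Section 4 applies this principle to a correlation at distance two. The Chinese remainder theorem gives the error term a sign, and so it has to vanish.

Section 5 contains the main results. Theorem 5.1 shows that (BC) depends only on $P(x)P(-x)$. It also extends the criterion of Hong and Cao from one $2$-adic valuation to two. We do not obtain the whole conjecture. Corollary 5.2 states what is missing.

## 2. Exponents and sign changes

Write $\mathbb N=\{1,2,\dots\}$, let $v$ be the $2$-adic valuation, and put
$$\tau_k:=\frac{1-x^k}{1+x^k}\qquad(k\in\mathbb N).$$
A *$\tau$-product* is a finite product
$$T=\prod_k\tau_k^{c_k}=1+\sum_{n\geq1}g_nx^n,\qquad c_k\in\mathbb Z.$$
Its *support* is $K:=\{k\mid c_k\neq0\}$. For $k=\min K$ the first nonconstant term is $-2c_kx^k$. Therefore $T$ determines the $c_k$. The nonempty fibres of $v$ on $K$ are the *layers* of $T$.

We need three properties.

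- **(FL)** $T$ is *flat* if all $g_n\in\{0,\pm2\}$.
- **(AL)** $T$ is *alternating* if the nonzero $g_n$ are, in their natural order, $-2,2,-2,\dots$ Equivalently, all coefficients of $T/(1-x)$ are $\pm1$.
- **(CH)** $K$ is a *chain* if it is totally ordered by divisibility.

Let $K_{od}$ and $K_{ev}$ be the sets of odd and even elements of $K$. Let $T=T_{od}T_{ev}$ be the corresponding factorization. For $n\in\mathbb Z$ define $\alpha_n,\beta_n\in\{0,1\}$ by
$$\alpha_n\equiv\sum_{k\in K_{od},\,k|n}c_k,\qquad \beta_n\equiv\sum_{k\in K_{ev},\,k|n}c_k\pmod 2,$$
and put $\eta:=(-1)^{\sum_{k\in K_{od}}c_k}$.

Both sequences are periodic and invariant under $n\mapsto-n$. The sequence $\alpha$ has an odd period and satisfies $\alpha_{2n}=\alpha_n$. The sequence $\beta$ vanishes at odd $n$.

**Lemma 2.1.** *Let $T$ be a $\tau$-product.*

*(a) $g_n\equiv2(\alpha_n+\beta_n)\bmod4$ for all $n\geq1$.*

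*(b) $T(-x)=T_{ev}/T_{od}$, so $T(x)T(-x)=T_{ev}^2$.*

*(c) If $D$ divides all elements of $K$, then $T(x^{1/D})$ is a $\tau$-product. It is flat, respectively alternating, if and only if $T$ is.*

*(d) If $T$ is alternating, so is $T^*:=\tau_1\cdot T(-x)$. Its exponents are $c_1^*=1-c_1$, $c_k^*=-c_k$ for odd $k>1$, and $c_k^*=c_k$ for even $k$. Thus $\alpha^*=1-\alpha$, $\beta^*=\beta$ and $\eta^*=-\eta$.*

**Proof:** Part (a) follows from $\tau_k^{\pm1}\equiv1+2\sum_{m\geq1}x^{mk}\bmod4$. For odd $k$ one has $\tau_k(-x)=\tau_k(x)^{-1}$. This gives (b) and the exponents in (d). Part (c) is clear. Finally, $T^*/(1-x)$ arises from $T/(1-x)$ by the substitution $x\mapsto-x$. $\square$

To a $\tau$-product we also attach
$$F:=\prod_k(1-x^k)^{c_k},\qquad\text{so that}\qquad F(x)^2=T(x)F(x^2).\tag{2.1}$$

**Lemma 2.2.** *Let $T$ be a $\tau$-product such that $(1-x^N)T$ is a polynomial. Then $(1-x^N)F$ is a polynomial, every $k\in K$ divides $N$, and $c_N\in\{0,-1\}$.*

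**Proof:** At a root of unity $\zeta$, the order of $F$ is $f(\zeta)=\sum_{k:\,\zeta^k=1}c_k$. The order of $(1-x^N)F$ is $e(\zeta)=f(\zeta)+[\zeta^N=1]$. Here a bracket is $1$ if the statement in it holds and $0$ otherwise. The hypothesis and (2.1) give
$$f(\zeta^2)\leq2f(\zeta)+[\zeta^N=1],\qquad\text{hence}\qquad e(\zeta^2)\leq2e(\zeta)+[\zeta^N=-1].\tag{2.2}$$

Suppose $e(\zeta)<0$. Then all $e(\zeta^{2^j})$ are negative. The equation $\zeta^{2^jN}=-1$ holds for at most one $j$, so $e(\zeta^{2^j})\to-\infty$. But $e$ is bounded. Thus $e\geq0$, which is the first claim.

Now let $\zeta^N\neq1$. Choose $\zeta_0=\zeta$ and $\zeta_j$ with $\zeta_j^2=\zeta_{j-1}$ such that the order doubles in each step. Then $\zeta_j^N\neq1$ for all $j$, and $f(\zeta_j)=0$ for large $j$. So $0\leq f(\zeta)\leq2^jf(\zeta_j)=0$.

If $k$ were the largest element of $K$ not dividing $N$, a primitive $k$-th root of unity would have $f(\zeta)=c_k\neq0$. So no such $k$ exists.

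For a primitive $2N$-th root of unity $\zeta$ we obtain $-1\leq c_N=f(\zeta^2)\leq2f(\zeta)=0$. $\square$

**Theorem 2.3.** *Let $P$ be a cyclotomic Littlewood polynomial of length $N$.*

*(a) There is exactly one sign $\sigma$ such that*
$$T_P:=\frac{(1-x)P}{1-\sigma x^N}$$
*is a $\tau$-product whose support $K$ consists of divisors $k<N$ of $N$. It is alternating.*

*(b) $a_n=\prod_{k\in K}(-1)^{c_k\lfloor n/k\rfloor}$ for $0\leq n<N$.*

*(c) Let $S_n$ be the sum of the $n$-th powers of the zeros of $P$. Then $v(K)$ equals*
$$V(P):=\{v(n)\mid 1\leq n<N,\ S_n\neq-1\}.$$

*(d) $P$ satisfies (BC) if and only if $K$ is a chain.*

**Proof:** (a) By Kronecker's theorem, $R:=(1-x)P/(1-x^N)$ is a finite product $\prod(1-x^k)^{e_k}$. Modulo $2$ we have $R=1$, so
$$\prod_{m\text{ odd}}(1-x^m)^{E_m}=1\ \text{ in }\mathbb F_2(x),\qquad E_m:=\sum_j2^je_{2^jm}.$$
The largest $m$ with $E_m\neq0$ would give a zero or a pole at a primitive $m$-th root of unity in $\overline{\mathbb F}_2$. Hence all $E_m$ vanish. Because $1-x^{2k}=(1-x^k)^2\tau_k^{-1}$, it follows that $R$ is a $\tau$-product.

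By lemma 2.2 its support consists of divisors of $N$, and its exponent at $N$ is $0$ or $-1$. So exactly one of $R$ and $R\tau_N=(1-x)P/(1+x^N)$ has exponent $0$ at $N$. All coefficients of $P/(1-\sigma x^N)$ are $\pm1$, so $T_P$ is alternating.

(b) For $0<n<N$ we have $g_n=a_n-a_{n-1}$. Now use lemma 2.1 (a).

(c) The zeros of $P$ are stable under inversion. The logarithmic derivative of $T_P$ therefore gives
$$1+S_n=2\sum_{k|n,\ v(k)=v(n)}kc_k\qquad(1\leq n<N).$$
This vanishes if $v(n)\notin v(K)$. It does not vanish if $n$ is the least element of a layer.

(d) We use induction on $N$. The case $N=1$ is trivial. For $N>1$ we have $T_{P(-x)}=T_P^*$, and its support differs from $K$ at most in the element $1$. So both conditions are invariant under $x\mapsto-x$, and we can suppose $a_1=1$, that is, $1\notin K$.

Then each of the two conditions implies $P=\Phi_p(x)P_1(x^p)$ for some prime $p|N$. For (BC) this is clear. If $K$ is a chain, some prime $p|N$ divides all its elements, so $(1-x)P\in\mathbb Z[x^p]$, and the factorization follows.

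Here $P_1$ is a cyclotomic Littlewood polynomial of length $N/p$, and $T_P(x)=T_{P_1}(x^p)$. The induction hypothesis applies to $P_1$. $\square$

## 3. Flatness of two associated products

Let $T$ be flat. Its coefficients are bounded, so all its poles are simple. They are roots of unity, and $T(\infty)=\pm1$. Hence
$$g_n=\sum_\zeta r(\zeta)\zeta^{-n}\quad(n\geq1),\qquad r(\zeta):=\lim_{x\to\zeta}(1-x/\zeta)T(x).\tag{3.1}$$
By lemma 2.1 (b), $T_{ev}=1+\sum_{n\geq1}h_nx^n$ also has only simple poles. So $h_n$ has an expansion like (3.1), with numbers $r_{ev}(\zeta)$.

We extend $g_n$ and $h_n$ periodically to all $n\in\mathbb Z$. Lemma 2.1 (a) remains valid, and it also gives $h_n\equiv2\beta_n\bmod4$. If $T$ is alternating, the nonzero terms of the extended sequence $g$ still alternate in sign. The mean value of a periodic sequence $u$ is denoted by $\langle u_n\rangle$.

**Lemma 3.1.** *If $T$ is flat, then for all $\delta\in\mathbb Z$*
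$$\langle(-1)^ng_ng_{n+\delta}\rangle=\eta\,\langle h_nh_{n+\delta}\rangle.$$

**Proof:** We have $T(1/x)=\varepsilon T(x)$ with $\varepsilon=(-1)^{\sum c_k}$. This gives $r(\zeta^{-1})=-\varepsilon r(\zeta)$. In the same way $r_{ev}(\zeta^{-1})=-\varepsilon\eta\,r_{ev}(\zeta)$. Therefore
$$\langle(-1)^ng_ng_{n+\delta}\rangle=\sum_\zeta r(-\zeta^{-1})r(\zeta)\zeta^{-\delta}=-\varepsilon\sum_\zeta r(-\zeta)r(\zeta)\zeta^{-\delta},$$
$$\langle h_nh_{n+\delta}\rangle=\sum_\zeta r_{ev}(\zeta^{-1})r_{ev}(\zeta)\zeta^{-\delta}=-\varepsilon\eta\sum_\zeta r_{ev}(\zeta)^2\zeta^{-\delta}.$$
Lemma 2.1 (b) shows $r(\zeta)r(-\zeta)=r_{ev}(\zeta)^2$. $\square$

**Theorem 3.2.** *Let $T$ be a flat $\tau$-product.*

*(a) $T_{ev}$ is flat. Thus $|h_n|=2\beta_n$.*

*(b) If $\beta_n=1$, then $(-1)^{\alpha_n}=\eta$.*

*(c) All coefficients of the power series $F$ in (2.1) lie in $\{0,\pm1\}$.*

**Proof:** (a) and (b). Flatness and lemma 2.1 (a) give
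$$g_n^2=4\bigl(\alpha_n+(-1)^{\alpha_n}\beta_n\bigr).$$
As $\alpha$ has an odd period, $\langle(-1)^n\alpha_n\rangle=0$. As $\beta$ vanishes at odd $n$, lemma 3.1 with $\delta=0$ yields
$$\langle h_n^2\rangle=4\,\langle\eta(-1)^{\alpha_n}\beta_n\rangle\leq4\,\langle\beta_n\rangle.$$
On the other hand, $h_n\equiv2\beta_n\bmod4$ implies $h_n^2\geq4\beta_n$ for each $n$. So both estimates are equalities, term by term.

(c) Choose $N$ such that $G:=(1-x^N)T$ is a polynomial. Then
$$G=1+\sum_{0<n<N}g_nx^n\pm x^N.$$
Hence $T\tau_N=G/(1+x^N)=1+\sum_{n\geq1}t_nx^n$ is flat.

By lemma 2.2, $F_1:=(1-x^N)F=\sum_{n=0}^Df_nx^n$ is a polynomial, of degree $D$ say. It has integer coefficients and satisfies $x^DF_1(1/x)=\pm F_1(x)$. Compare the coefficients of $x^D$ in $F_1(x)^2=T\tau_N\cdot F_1(x^2)$. With $f_{D/2}:=0$ for odd $D$, this gives
$$\sum_nf_n^2=\Bigl|f_{D/2}+\sum_{2n<D}f_nt_{D-2n}\Bigr|\leq|f_{D/2}|+2\sum_{2n<D}|f_n|=\sum_n|f_n|.$$
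So all $|f_n|\leq1$. Since $F\equiv F_1\bmod x^N$ and $N$ can be chosen arbitrarily large, (c) follows. $\square$

**Corollary 3.3.** *Let $P$ be a cyclotomic Littlewood polynomial of even length $N$. Then*
$$P(x)P(-x)=(1-x^2)\,Q_P(x^2)^2$$
*for a unique polynomial $Q_P=\sum_{n=0}^{N/2-1}q_nx^n$ with $q_0=1$. All $q_n$ are odd integers, and $q_n-q_{n-1}\in\{0,\pm2\}$ for $0<n<N/2$.*

**Proof:** For $T=T_P$, lemma 2.1 (b) gives
$$(1-x^2)P(x)P(-x)=(1-\sigma x^N)^2T_{ev}^2.$$
So $(1-\sigma x^N)T_{ev}$ is a polynomial in $x^2$ which vanishes at $1$. Define $Q_P$ by
$$(1-x^2)Q_P(x^2)=(1-\sigma x^N)T_{ev}.\tag{3.2}$$
Then $q_n-q_{n-1}=h_{2n}$, and theorem 3.2 (a) applies. $\square$

**Remarks 3.4.** (i) The polynomial $P(x)P(-x)$ is the first step of Graeffe's root squaring, which is the main tool in [BC]. Integral square roots of products of Graeffe transforms also appear in Dimitrov's work [Di]. The point of corollary 3.3 is the bound on the differences of the coefficients.

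(ii) If $T$ is alternating, then $T/\tau_1=T^*(-x)$ is flat. So theorem 3.2 (c) bounds the coefficients of both $F$ and $F/(1-x)$. This is a necessary condition for cyclotomic Littlewood polynomials of any length. It is not used below.

## 4. Sign changes at distance two

**Theorem 4.1.** *Let $T$ be alternating with $\eta=1$.*

*(a) If $\beta_n=1$ and $\alpha_{n+1}=1$, then $\alpha_{n+2}=1$ or $\beta_{n+2}=1$.*

*(b) If $\beta_n=\beta_{n+2}=1$, then $h_{n+2}=-h_n$.*

The proof uses a symmetry which holds for every $\tau$-product.

**Lemma 4.2.** *For any $\tau$-product*
$$\langle\beta_n\alpha_{n+2}\rangle=\langle\beta_n\alpha_{n+1}\rangle\qquad\text{and}\qquad\langle\beta_n\alpha_{n+1}\alpha_{n+2}\rangle=\langle\beta_n\alpha_{n+1}\alpha_{n-1}\rangle.$$

**Proof:** Let $L$ be a common multiple of the elements of $K$, and let $M$ be its odd part. Then $\beta_n$ depends only on $\gcd(n,L)$, and $\alpha_n$ depends only on $\gcd(n,M)$.

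Define a permutation $\pi$ of $\mathbb Z/L$ on each factor $\mathbb Z/p^a$ as follows.

- For $p=2$ it is the identity.
- For $p=3$ it subtracts $3$ if $n\equiv1\bmod3$, and it fixes all other $n$.
- For $p\geq5$ it subtracts $3$ if $n\equiv1\bmod p$, it adds $3$ if $n\equiv-2\bmod p$, and it fixes all other $n$.

For $p\geq5$ the residues $0,-1,1,-2$ are distinct modulo $p$. With this one checks prime by prime that
$$\gcd(\pi(n),L)=\gcd(n,L),$$
$$\gcd(\pi(n)+1,M)=\gcd(n+1,M),\qquad\gcd(\pi(n)+2,M)=\gcd(n-1,M).$$
This proves the second equation. It also proves $\langle\beta_n\alpha_{n+2}\rangle=\langle\beta_n\alpha_{n-1}\rangle$, and the substitution $n\mapsto-n$ then gives the first equation. $\square$

**Proof of theorem 4.1:** By theorem 3.2 (b), $\alpha_n\beta_n=0$ for all $n$. So $\gamma_n:=\alpha_n+\beta_n$ equals $|g_n|/2$. The nonzero $g_n$ alternate in sign, and therefore
$$\tfrac14g_ng_{n+2}=-\gamma_n\gamma_{n+2}(1-2\gamma_{n+1}).$$

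Multiply by $(-1)^n$, expand, and take mean values. The terms which contain only $\alpha$ contribute nothing, because $\alpha$ has an odd period. In the other terms we use that $\beta$ vanishes at odd numbers. We obtain
$$\begin{aligned}\tfrac14\langle(-1)^ng_ng_{n+2}\rangle={}&-\langle\beta_n\beta_{n+2}(1-2\alpha_{n+1})\rangle\\&-\langle(\beta_n\alpha_{n+2}+\alpha_n\beta_{n+2})(1-2\alpha_{n+1})\rangle\\&-2\langle\alpha_n\beta_{n+1}\alpha_{n+2}\rangle.\end{aligned}$$

The substitution $n\mapsto-n-2$ exchanges the two summands in the second line. By lemma 4.2, the second and third lines add up to
$$-2\langle\beta_n\alpha_{n+1}\rangle+4\langle\beta_n\alpha_{n+1}\alpha_{n+2}\rangle-2\langle\beta_n\alpha_{n+1}\alpha_{n+2}\rangle.$$
Now lemma 3.1 with $\delta=2$ gives
$$\bigl\langle\tfrac14h_nh_{n+2}+\beta_n\beta_{n+2}\bigr\rangle+2\bigl\langle\beta_n\alpha_{n+1}(1-\alpha_{n+2}-\beta_{n+2})\bigr\rangle=0.\tag{4.1}$$

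The first sequence in (4.1) is nonnegative by theorem 3.2 (a). The second is nonnegative because $\gamma_{n+2}\leq1$. So both vanish identically. This is (b) and (a). $\square$

To apply theorem 4.1 we prescribe the divisors of three consecutive integers. Call $(y_0,y_1,y_2)\in\mathbb N^3$ *admissible* if it has the following three properties.

- $y_1$ is odd, $y_0$ and $y_2$ are even, and exactly one of $y_0,y_2$ is divisible by $4$.
- Exactly one $y_s$ is divisible by $3$.
- No prime $p\geq5$ divides two of the $y_s$.

**Lemma 4.3.** *For any $\tau$-product and any admissible triple there is an $n\in\mathbb Z$ with $\alpha_{n+s}=\alpha_{y_s}$ and $\beta_{n+s}=\beta_{y_s}$ for $s=0,1,2$.*

**Proof:** Let $L$ be a common multiple of $12$ and the elements of $K$. Prescribe $n$ modulo each maximal prime power $p^a$ in $L$.

If $p=2$, take $n\equiv y_s-s$ for the $s$ with $4|y_s$. If $p$ is odd and divides some $y_s$, take $n\equiv y_s-s$. In the remaining case $p\geq5$, and we take $n\equiv1$.

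Then $\gcd(n+s,L)=\gcd(y_s,L)$ for $s=0,1,2$. $\square$

## 5. The case of two layers and the reduction of the general case

Recall the set $V(P)$ from theorem 2.3 (c) and the polynomial $Q_P$ from corollary 3.3.

**Theorem 5.1.** *A cyclotomic Littlewood polynomial $P$ of arbitrary length $N$ satisfies (BC) in each of the following cases.*

*(a) $|V(P)|\leq2$.*

*(b) $N$ is even and $Q_P$ satisfies (BC).*

*Conversely, if $N$ is even and $P$ satisfies (BC), then so does $Q_P$.*

**Corollary 5.2.** *The conjecture of Borwein and Choi is equivalent to the following statement.*

**(Q)** *For every cyclotomic Littlewood polynomial $P$ of even length, all coefficients of $Q_P$ are $\pm1$.*

Both results are proved after lemma 5.4 and proposition 5.5.

**Remarks 5.3.** (i) Borwein and Choi [BC] proved the conjecture for odd $N$. Thangadurai [Th] treated separable polynomials of length $2^ap^b$. Akhtari and Choi [AC] proved it for all lengths $2^ap^b$ and for all separable polynomials.

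(ii) The idea of sorting the power sums by the $2$-adic valuation of their index is due to Hong and Cao. They settled the case of one valuation [HC, Corollary 3.11]. With two valuations, an exponent at an even index can cancel the first coefficient which would otherwise be too large. Theorems 3.2 and 4.1 deal with this case.

(iii) Theorem 5.1 puts no condition on the odd prime factors of $N$ or on the power of $2$ in $N$. Since $V(P)\subset\{0,\dots,v(N)\}$, the hypothesis in (a) is automatic if $4\nmid N$.

The next lemma uses the first-deviation argument of Turyn and Storer [TS]. Versions of it appear in [BC] and [HC].

**Lemma 5.4.** *Let $T$ be flat with $K_{od}\neq\emptyset$, and put $m:=\min K_{od}$.*

*(a) $c_m=\pm1$, $g_m\neq0$, and $g_n=h_n$ for all even $n$ with $0<n<2m$.*

*(b) The greatest common divisor $D$ of $\{m\}\cup K_{ev}$ divides every element of $K$.*

**Proof:** The series
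$$\lambda:=\log T_{od}=-2\sum_{k\in K_{od}}c_k\sum_{l\text{ odd}}\frac{x^{kl}}{l}$$
is odd and begins with $-2c_mx^m$. The odd part of $T$ is $T_{ev}\sinh\lambda$, and the even part is $T_{ev}\cosh\lambda$. So $g_m=-2c_m$, and (a) follows.

Suppose that $j$ is the least element of $K$ which is not divisible by $D$. It is odd. The first term of $\lambda$ with exponent not divisible by $D$ is $-2c_jx^j$. So the first such term of $\cosh\lambda=1+\lambda^2/2+\dots$ is $4c_mc_jx^{m+j}$.

Since $T_{ev}\in\mathbb Z[[x^D]]$, we get $g_{m+j}=4c_mc_j$. This contradicts flatness. $\square$

**Proposition 5.5.** *Let $T$ be alternating with $K\neq\emptyset$ and $\gcd K=1$. Suppose that $K_{ev}$ is a chain or lies in a single layer. Then $1\in K$.*

**Proof:** Suppose $1\notin K$. Then $m:=\min K_{od}\geq3$. Lemma 5.4 (a) gives
$$\alpha_1=0,\qquad\alpha_m=1.\tag{5.1}$$
By lemma 5.4 (b), $K_{ev}$ is not empty. Put $b:=\min K_{ev}$.

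**Step 1.** We show that $b$ divides every element of $K_{ev}$, that $\gcd(b,m)=1$, and that $\beta_b=1$.

By theorem 3.2 (a), $T_{ev}$ is flat. So $c_b=\pm1$ and $\beta_b=1$.

If $K_{ev}$ is a chain, the divisibility is clear. If $K_{ev}$ lies in one layer, then $T_{ev}(x^{1/2^{v(b)}})$ is flat and its support consists of odd numbers. Lemma 5.4 (b), applied to this product, gives the divisibility.

Now lemma 5.4 (b), applied to $T$, gives $\gcd(b,m)=1$.

**Step 2.** We exclude $b>2$.

In this case $\beta_n\beta_{n+2}=0$ for all $n$, because $\beta$ vanishes outside $b\mathbb Z$. We claim
$$\beta_n=1\ \Longrightarrow\ \alpha_{n+1}=\alpha_{n+2}.\tag{5.2}$$
By lemma 2.1 (d), this statement is the same for $T$ and $T^*$, and one of the two has $\eta=1$. For that one, theorem 4.1 (a) gives $\beta_n\alpha_{n+1}\leq\beta_n\alpha_{n+2}$ for all $n$. Both sides have the same mean value by lemma 4.2. This proves (5.2).

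By lemma 4.3, it follows that $\alpha_{y_1}=\alpha_{y_2}$ for every admissible triple $(b,y_1,y_2)$. Put $u:=2$ if $4|b$, and $u:=4$ otherwise.

*1st case, $3|bm$:* The triple $(b,m,u)$ is admissible. So $\alpha_m=\alpha_u=\alpha_1$.

*2nd case, $3\nmid bm$:* The triples $(b,m,3u)$ and $(b,1,3u)$ are admissible. So $\alpha_m=\alpha_{3u}=\alpha_1$.

Both cases contradict (5.1).

**Step 3.** Now $b=2$. We show $\beta_{m-1}=\beta_{m+1}=1$.

We have $\beta_2=1$ and $\alpha_2=\alpha_1=0$. So $\eta=1$ by theorem 3.2 (b), and theorem 4.1 applies to $T$.

Under either hypothesis on $K_{ev}$, at most one of $4$ and $6$ lies in $K$. Hence $\beta_4=1$ or $\beta_6=1$.

Write $\{m-1,m+1\}=\{z,z'\}$ with $4|z$. If $3|mz$, the triple $(2,m,z)$ is admissible. If $3|z'$, both $(4,m,z')$ and $(6,m,z)$ are admissible. So in every case there is an admissible triple $(y_0,m,y_2)$ with $\beta_{y_0}=1$ and $y_2\in\{m-1,m+1\}$.

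The odd parts of $m\pm1$ are less than $m$, so $\alpha_{m\pm1}=0$. Lemma 4.3 and theorem 4.1 (a) therefore give $\beta_{y_2}=1$.

Apply theorem 4.1 (a) once more, with $n=m-1$ if $y_2=m-1$, and with $n=-(m+1)$ if $y_2=m+1$. It shows that $\beta$ equals $1$ at the other neighbour of $m$ as well.

**Step 4.** Theorem 4.1 (b) gives $h_{m+1}=-h_{m-1}\neq0$. Since $m+1<2m$, lemma 5.4 (a) turns this into
$$g_{m+1}=-g_{m-1}\neq0.$$
But $g_m\neq0$ and $T$ is alternating, so $g_{m+1}=g_{m-1}$. This is a contradiction. $\square$

**Proof of theorem 5.1:** Let $T$ be alternating. Suppose that $T$ has at most two layers, or that $K_{ev}$ is a chain. We show by induction on $|K|$ that $K$ is a chain. The case $K=\emptyset$ is trivial.

First we reduce to $\gcd K=1$ with lemma 2.1 (c). If $T$ has at most two layers, rescaling by $\gcd K$ keeps this property. Afterwards $K_{od}$ is one of the layers, so $K_{ev}$ lies in a single layer. If $K_{ev}$ is a chain, then either $K=K_{ev}$ and we are done, or $\gcd K$ is odd and rescaling keeps $K_{ev}$ a chain.

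Proposition 5.5 now gives $1\in K$. As $T$ is alternating, $c_1=1$. By lemma 2.1 (d), $T^*$ is alternating with support $K-\{1\}$, and it satisfies the same hypothesis as $T$. So $K-\{1\}$ is a chain, and hence $K$ is a chain.

Part (a) follows by applying this to $T=T_P$ and using theorem 2.3 (c) and (d).

In part (b), $Q_P$ is a cyclotomic Littlewood polynomial of length $N/2$. Equation (3.2) and the uniqueness in theorem 2.3 (a) show $T_{Q_P}(x^2)=(T_P)_{ev}$. By theorem 2.3 (d) for $Q_P$, the set $K_{ev}$ is a chain. So $K$ is a chain, and $P$ satisfies (BC).

Conversely, let $N$ be even and let $P$ satisfy (BC). Split the product at the first $p_i=2$:
$$P=P_1(x)\,(1\pm x^l)\,P_2(x^{2l}).$$
Here $P_1$ and $P_2$ satisfy (BC), and $P_1$ has odd length $l$. For odd $p$ one has $\Phi_p(x)\Phi_p(-x)=\Phi_p(x^2)$. Therefore $P_1(x)P_1(-x)=(1-x^{2l})/(1-x^2)$, and
$$Q_P=(1+x+\dots+x^{l-1})\,P_2(x^l).$$
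This satisfies (BC). $\square$

**Proof of corollary 5.2:** The conjecture implies (Q) by the last part of theorem 5.1.

Suppose (Q) and use induction on $N$. For odd $N$, theorem 5.1 (a) applies. For even $N$, the polynomial $Q_P$ is a cyclotomic Littlewood polynomial of length $N/2$. So it satisfies (BC), and theorem 5.1 (b) applies. $\square$

**Remarks 5.6.** (i) We have not proved (Q). Theorem 3.2 (a) gives the positions and the absolute values of all jumps $q_n-q_{n-1}$. Theorem 4.1 (b), applied to $T_P$ or $T_P^*$, shows that jumps at neighbouring positions have opposite signs. It remains open whether two successive jumps at a larger distance always have opposite signs.

(ii) The finiteness of $K$ is essential. Gauss's identity
$$\prod_{k\geq1}\tau_k=1+2\sum_{n\geq1}(-1)^nx^{n^2}$$
gives an infinite alternating product whose support is not a chain. Its factor with even $k$ is alternating too. In our proof, finiteness enters through the periodicity behind lemma 3.1 and lemma 4.2.
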